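\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmletter}{Theorem}
\renewcommand{\thethmletter}{\Alph{thmletter}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}

\title[The Pizzato--Sano--Tasin Conjecture]
{The Pizzato--Sano--Tasin Conjecture for Regular Pairs with One Exceptional Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Pizzato--Sano--Tasin bound on the Frobenius number, in every
codimension and in a stronger form for the genus, when at most one degree lies
outside the semigroup of the weights. The general conjecture remains open.
\end{abstract}

\maketitle

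\section{Introduction}

The Frobenius number and the genus are the two basic invariants of a numerical
semigroup: the first is its largest gap, and the second is its number of gaps.
For the semigroup generated by the weights of a weighted projective space, the
gaps are the positive degrees in which there is no monomial. Upper bounds for
these invariants are therefore non-vanishing statements, and the geometry of
weighted complete intersections suggests what the bounds should be
\cite{PST17}.

A \emph{pair} $(d;a)=(d_1,\dots,d_c;a_0,\dots,a_n)$ consists of two lists of
positive integers, the degrees and the weights. It is \emph{regular} if each
integer $q\ge2$ divides at least as many degrees as weights. We always assume
$c\le n$, so the weights of a regular pair have greatest common divisor one.
Put
\[
 S=\langle a_0,\dots,a_n\rangle,\qquad F=\max(\Z\setminus S),\qquad
 g=\#(\Z_{\ge0}\setminus S),\qquad
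 \delta=\sum_{j=1}^cd_j-\sum_{i=0}^na_i .
\]

The \textbf{Pizzato--Sano--Tasin Conjecture} \cite[Conjecture~4.8]{PST17}
asserts that
\begin{equation}\label{eq:pst}
 F\le\delta
\end{equation}
for every regular pair in which no weight is equal to $1$ or to a degree.
For $(uv;u,v)$ with $u,v$ coprime, equality holds by Sylvester's formula.
Brauer's bound \cite{Bra42} is another special case.

Pizzato, Sano, and Tasin verified the conjecture for $c\le2$
\cite[Remark~4.9]{PST17}, and Passantino proved it for $c\le3$
\cite[Theorem~1.4]{Pas25}. Call a degree \emph{exceptional} if it does not
belong to $S$. Przyjalkowski's positivity lemma \cite[Lemma~4.1]{Prz26} and
Yu's theorem \cite[Theorem~1.3]{Yu26} settle \eqref{eq:pst} in every
codimension when there is no exceptional degree. That is enough for the
geometric application, and Yu points out that the numerical conjecture is left
open by it.

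We do not prove the whole conjecture. We prove it when there is one
exceptional degree, and we obtain more than \eqref{eq:pst}.

\begin{thmletter}\label{thm:A}
Let $(d;a)$ be a regular pair with $c\le n$ and no weight equal to $1$.
Assume one of the following:
\begin{enumerate}
\item at most one of the $c$ degrees is exceptional;
\item all the exceptional degrees are equal, and $n-c$ is even.
\end{enumerate}
Then
\[
 F\le 2g-1\le\delta .
\]
If $F=\delta$, then $S$ is symmetric and no degree is exceptional.
\end{thmletter}

The inequality $F\le2g-1$ is classical, and it is strict unless $S$ is
symmetric \cite{NW72}. Thus Theorem~\ref{thm:A} strengthens \eqref{eq:pst}
even for pairs without exceptional degrees.

The main step is an estimate which does not involve semigroups. A rational
function $H(t)$ has a Laurent expansion at $0$ and another at $\infty$. For
$u\in\Z$, let $\varphi_H(u)$ be the coefficient of $t^u$ in the first minus
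the coefficient of $t^u$ in the second.

\begin{thmletter}\label{thm:B}
Let $\rho,m,x$ be positive integers, with $\rho$ odd or $m=1$. Let
$Q\in\mathbb R[t]$ have degree at least $\rho$, with $Q(0)=1$, $Q(1)\ne0$,
and all its roots on the unit circle. If
\[
 H(t)=\frac{Q(t)}{(1-t)^\rho(1-t^x)^m},
\]
then $\varphi_H$ vanishes at no more than $mx$ integers.
\end{thmletter}

\begin{remark}
For arbitrary regular pairs, the argument of \cite{Prz26,Yu26} bounds the
Frobenius number of the larger semigroup generated by the weights and the
degrees together. One exceptional degree is enough to change this number. For
$(70,429,6;10,14,33,39)$ it equals $41$, whereas $F=65$.

If $p,q,r,v,w>1$ are pairwise coprime and $r$ is the smallest of them, then
\[
 (pqr,\,pv,\,qw,\,r;\ qr,\,pr,\,pq,\,v,\,w)
\]
is a regular pair of codimension four whose only exceptional degree is $r$.
It is covered by Theorem~\ref{thm:A}, and by none of the theorems recalled
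above.
\end{remark}

To deduce Theorem~\ref{thm:A}, we omit the exceptional degrees from the
Hilbert series of the pair. This creates poles at roots of unity, so the
coefficients need no longer be positive. In exchange, the expansion at $0$ is
supported on $S$, and the expansion at $\infty$ is supported on a reflected
copy of $S$. Every integer outside both sets is a zero of $\varphi_H$. A large
genus would produce more such integers than Theorem~\ref{thm:B} allows.

The function $\varphi_H$ is a polynomial of degree $m+\rho-1$ on each residue
class modulo $x$, so counting degrees gives only $(m+\rho-1)x$ zeros. We
remove the dependence on $\rho$ by means of Rodriguez-Villegas' description
of the roots of Hilbert polynomials \cite{RV02}.

Section~\ref{sec:prelim} collects the facts needed about semigroups and
rational functions. Theorem~\ref{thm:B} is proved in Section~\ref{sec:zeros},
and Theorem~\ref{thm:A} in Section~\ref{sec:proof}, which ends with a bound
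valid for all regular pairs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Gaps and reflections}

For a numerical semigroup $S$ and an integer $\alpha$, put
\[
 Z_\alpha=\{u\in\Z:u\notin S,\ \alpha-u\notin S\},\qquad
 W_\alpha=\{u\in\Z:u\in S,\ \alpha-u\in S\}.
\]
Both sets are finite, and $W_\alpha$ is empty exactly when $\alpha\notin S$.
The semigroup is \emph{symmetric} if $Z_F$ is empty.

\begin{lemma}\label{lem:count}
For every integer $\alpha$,
\[
 \#Z_\alpha-\#W_\alpha=2g-1-\alpha .
\]
In particular $F\le2g-1$, with equality if and only if $S$ is symmetric.
\end{lemma}

\begin{proof}
The function $1-\mathbf 1_S(u)-\mathbf 1_S(\alpha-u)$ equals $1$ on
$Z_\alpha$, equals $-1$ on $W_\alpha$, and vanishes elsewhere. For large $M$,
its sum over $-M\le u\le\alpha+M$ is
\[
 (\alpha+2M+1)-2(\alpha+M+1-g)=2g-1-\alpha .
\]
For the last assertion take $\alpha=F$.
\end{proof}

\subsection{The two expansions}

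The map $H\mapsto\varphi_H$ is linear, and
\begin{equation}\label{eq:shift}
 \varphi_{t^jH}(u)=\varphi_H(u-j).
\end{equation}
Expanding $(1-t)^{-k}=(-t)^{-k}(1-t^{-1})^{-k}$ at both points gives, for
$k\ge1$ and every $u\in\Z$,
\begin{equation}\label{eq:binomial}
 \varphi_{(1-t)^{-k}}(u)=\frac{(u+1)(u+2)\cdots(u+k-1)}{(k-1)!}.
\end{equation}
If $H(t)=\pm t^\alpha H(1/t)$, then the expansion at $\infty$ is, up to sign,
the expansion at $0$ with each exponent $u$ replaced by $\alpha-u$. In that
case
\begin{equation}\label{eq:reflect}
 \varphi_H(\alpha-u)=\mp\varphi_H(u).
\end{equation}

\begin{lemma}\label{lem:support}
Let $a_0,\dots,a_n$ and $b_1,\dots,b_k$ be nonzero elements of $S$, where
$k\ge0$. Put
\[
 H(t)=\frac{\prod_j(1-t^{b_j})}{\prod_i(1-t^{a_i})},\qquad
 \alpha=\sum_jb_j-\sum_ia_i .
\]
Then $\varphi_H$ vanishes on $Z_\alpha$.
\end{lemma}

\begin{proof}
All exponents in the expansion at $0$ are sums of the $a_i$ and $b_j$, so
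they lie in $S$. Since $H(t)=\pm t^\alpha H(1/t)$, all exponents in the
expansion at $\infty$ lie in $\alpha-S$.
\end{proof}

\subsection{An external estimate}

\begin{theorem}[Yu, {\cite[Proposition~3.2]{Yu26}}]\label{thm:yu}
Let $(d;a)$ be a regular pair with $c\le n$, all of whose degrees and weights
exceed one. Then $\delta$ is at least the Frobenius number of the semigroup
generated by the degrees and the weights.
\end{theorem}

We need only the following consequence. If $(d;a)$ is regular, $c\le n$, and
no weight equals $1$, then
\begin{equation}\label{eq:positive}
 \delta\ge1 .
\end{equation}
Indeed, deleting the degrees equal to $1$ preserves regularity and does not
increase $\delta$. After this deletion, $1$ is a gap of the semigroup in
Theorem~\ref{thm:yu}.

\section{Counting the zeros of a quasi-polynomial}\label{sec:zeros}

The next lemma rests on the argument of Rodriguez-Villegas \cite{RV02}. We
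give the proof because we also need the roots to be simple.

\begin{lemma}\label{lem:roots}
Let $Q\in\mathbb R[t]$ have degree $D$, with $Q(0)=1$, $Q(1)\ne0$, and all
its roots on the unit circle. Let $1\le k\le D+1$. Then
$R_k=\varphi_{Q/(1-t)^k}$ is a polynomial with the following properties.
\begin{enumerate}
\item If $k$ is odd, then $R_k>0$ on $\mathbb R$.
\item If $k$ is even, then $R_k\bigl(u+\frac{D-k}2\bigr)$ is an odd and
strictly increasing function of $u\in\mathbb R$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\ge0$, put
\[
 \pi_j(u)=\prod_{i=1}^j\Bigl(u+i-\frac{j+1}2\Bigr).
\]
Let $\mathcal H_j$ be the set of products $\pi_jv$, where $v$ is a nonzero
complex polynomial whose roots are simple and lie on the imaginary axis. For
$|\zeta|=1$ and $\zeta\ne1$, define
\[
 (T_\zeta f)(u)=f\bigl(u+\tfrac12\bigr)-\zeta f\bigl(u-\tfrac12\bigr).
\]
This operator preserves degrees and multiplies leading coefficients by
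$1-\zeta$. We claim that it maps $\mathcal H_j$ into
$\mathcal H_{\max\{j-1,0\}}$.

For $j\ge1$ we have $T_\zeta(\pi_jv)=\pi_{j-1}\cdot(A-\zeta B)$, where
\[
 A(u)=\bigl(u+\tfrac j2\bigr)v\bigl(u+\tfrac12\bigr),\qquad
 B(u)=\bigl(u-\tfrac j2\bigr)v\bigl(u-\tfrac12\bigr).
\]
For $j=0$ we have $T_\zeta v=A-\zeta B$, with $A(u)=v(u+\frac12)$ and
$B(u)=v(u-\frac12)$. If $A$ is constant, then $A-\zeta B$ is a nonzero
constant. Otherwise $A$ and $B$ have the same leading coefficient, the roots
$r$ of $A$ have negative real part, and the roots of $B$ are the numbers
$-\bar r$. Hence $|A(u)|>|B(u)|$ when $\operatorname{Re}u>0$, and
$|A(u)|<|B(u)|$ when $\operatorname{Re}u<0$. Every root $u$ of $A-\zeta B$
therefore lies on the imaginary axis. At such a root,
\[
 (A-\zeta B)'(u)=A(u)\sum_r\Bigl(\frac1{u-r}-\frac1{u+\bar r}\Bigr)
 =2A(u)\sum_r\operatorname{Re}\frac1{u-r}\ne0 .
\]
This proves the claim.

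Write $Q(t)=\prod_{l=1}^D(1-\zeta_lt)$. By \eqref{eq:shift} and
\eqref{eq:binomial},
\[
 R_k\Bigl(u+\frac{D-k}2\Bigr)
 =\frac1{(k-1)!}\,\bigl(T_{\zeta_1}\cdots T_{\zeta_D}\pi_{k-1}\bigr)(u).
\]
Since $D\ge k-1$, this polynomial belongs to $\mathcal H_0$. It is real, of
degree $k-1$, with leading coefficient $Q(1)/(k-1)!$. Moreover $Q(1)>0$,
because $Q(0)=1$ and $Q$ has no root in $[0,1]$. It is thus a positive
multiple of
\[
 u^\varepsilon\prod_l(u^2+\gamma_l),\qquad \gamma_l>0,
\]
where $\varepsilon=0$ for odd $k$ and $\varepsilon=1$ for even $k$. Both
assertions follow.
\end{proof}

We also need a discrete form of Rolle's theorem. For $y\colon\Z\to\mathbb R$,
write $\nabla y(l)=y(l)-y(l-1)$.

\begin{lemma}\label{lem:rolle}
If $\nabla^my>0$ everywhere, then $y$ has at most $m$ zeros.
\end{lemma}

\begin{proof}
We show by induction on $m$ that $\nabla^my\le0$ somewhere, provided that
there are integers $l_0<\dots<l_m$ with $(-1)^{m-i}y(l_i)\le0$ for all $i$.
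This is clear for $m=0$. For $1\le i\le m$ we have
\[
 (-1)^{m-i}\bigl(y(l_i)-y(l_{i-1})\bigr)\le0,
\]
so $(-1)^{m-i}\nabla y(l_i')\le0$ for some $l_i'\in(l_{i-1},l_i]$. The
induction hypothesis applies to $\nabla y$ and $l_1'<\dots<l_m'$.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:B}, restated]\label{thm:zeros}
Let $Q$ be as in Lemma~\ref{lem:roots}, let $1\le\rho\le D$, and let
$m,x\ge1$. Assume that $\rho$ is odd or that $m=1$. Then
$\varphi=\varphi_H$ has at most $mx$ zeros in $\Z$, where
\[
 H(t)=\frac{Q(t)}{(1-t)^\rho(1-t^x)^m}.
\]
\end{theorem}

\begin{proof}
\textbf{(1) Odd $\rho$.}
Fix an integer $b$ and put $y(l)=\varphi(b+lx)$. By \eqref{eq:shift} and
Lemma~\ref{lem:roots},
\[
 \nabla^my(l)=R_\rho(b+lx)>0 .
\]
By Lemma~\ref{lem:rolle}, each of the $x$ residue classes modulo $x$ contains
at most $m$ zeros of $\varphi$.

For the rest of the proof, $\rho$ is even and $m=1$. Put
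\[
 \delta=D-\rho,\qquad \alpha=\delta-x .
\]
Then
\begin{equation}\label{eq:difference}
 \varphi(u)-\varphi(u-x)=R_\rho(u),
\end{equation}
and $R_\rho$ is strictly increasing and odd about $\delta/2$. Call a residue
class modulo $x$ \emph{fixed} if the reflection $u\mapsto\alpha-u$ preserves
it. There are at most two fixed classes.

\medskip
\noindent\textbf{(2) Only a fixed class can contain two zeros.}
Let $u_1<u_2=u_1+lx$ be zeros of $\varphi$. Summing \eqref{eq:difference}
gives
\[
 0=2\sum_{i=1}^lR_\rho(u_1+ix)
  =\sum_{i=1}^l\bigl[R_\rho(u_1+ix)+R_\rho(u_2+x-ix)\bigr].
\]
Every bracket has the sign of $u_1+u_2+x-\delta$. Hence $u_1+u_2=\alpha$.
It follows that a fixed class contains at most two zeros, and any other class
contains at most one.

\medskip
\noindent\textbf{(3) Some class contains no zero.}
Let $I$ be the set of the $x$ integers in $(\delta/2-x,\delta/2]$. The right
side of \eqref{eq:difference} is nonpositive for $u\le\delta/2$ and positive
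for $u>\delta/2$. Thus on each residue class, $\varphi$ attains its minimum
at the representative in $I$. On the other hand,
\[
 (1+t+\dots+t^{x-1})H(t)=\frac{Q(t)}{(1-t)^{\rho+1}} .
\]
As $\rho+1$ is odd and at most $D+1$, Lemma~\ref{lem:roots} gives
\[
 \sum_{u\in I}\varphi(u)=R_{\rho+1}\bigl(\lfloor\delta/2\rfloor\bigr)>0 .
\]
So $\varphi$ has a positive minimum on some class $C$.

\medskip
\noindent\textbf{(4) The count.}
The bounds in Step~(2) add up to at most $x+2$. If $C$ is fixed, its bound
drops from two to zero. Suppose that $C$ is not fixed. The polynomial $Q$ is
real and has all its roots on the unit circle, so $H(t)=\pm t^\alpha H(1/t)$.
By \eqref{eq:reflect}, the class $\alpha-C\ne C$ contains no zero either, and
two of the bounds drop from one to zero. In both cases $\varphi$ has at most
$x$ zeros.
\end{proof}

\section{Proof of the bound for regular pairs}\label{sec:proof}

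\begin{theorem}[Theorem~\ref{thm:A}, restated]\label{thm:main}
Let $(d;a)$ be a regular pair with $c\le n$ and no weight equal to $1$.
Assume that at most one degree is exceptional, or that the exceptional
degrees are all equal and $n-c$ is even. Then $F\le2g-1\le\delta$. If
$F=\delta$, then $S$ is symmetric and no degree is exceptional.
\end{theorem}

\begin{proof}
\textbf{(1) The rational function.}
Each weight divides some degree, so $c\ge1$. After reordering the degrees, we
may assume that
\[
 d_1,\dots,d_{c-m}\in S,\qquad d_{c-m+1}=\dots=d_c=x,\qquad m\ge1 .
\]
Here $m$ is the number of exceptional degrees, except that we take $m=1$ and
$x=d_c$ if there are none. Put $\rho=n+1-c\ge1$. By hypothesis, $m=1$ or
$\rho$ is odd.

Let $\Phi_q$ be the $q$-th cyclotomic polynomial, and let $e_q$ be the number
of degrees divisible by $q$ minus the number of weights divisible by $q$.
Then
\[
 Q(t):=(1-t)^\rho\,\frac{\prod_{j=1}^c(1-t^{d_j})}{\prod_{i=0}^n(1-t^{a_i})}
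      =\prod_{q\ge2}\Phi_q(t)^{e_q}.
\]
Regularity says that $e_q\ge0$ for $q\ge2$. Hence $Q$ is a real polynomial
with all its roots on the unit circle, $Q(0)=1$, and $Q(1)\ne0$. Its degree
is $\delta+\rho$, which exceeds $\rho$ by \eqref{eq:positive}.
Theorem~\ref{thm:zeros} therefore applies to
\[
 H(t)=\frac{Q(t)}{(1-t)^\rho(1-t^x)^m}
     =\frac{\prod_{j=1}^{c-m}(1-t^{d_j})}{\prod_{i=0}^n(1-t^{a_i})}.
\]

\medskip
\noindent\textbf{(2) The inequality.}
Put $\alpha=\delta-mx$. By Lemma~\ref{lem:support}, $\varphi_H$ vanishes on
$Z_\alpha$, so $\#Z_\alpha\le mx$. Lemma~\ref{lem:count} now gives
\begin{equation}\label{eq:chain}
 F\le2g-1=\alpha+\#Z_\alpha-\#W_\alpha\le\delta-\#W_\alpha\le\delta .
\end{equation}

\medskip
\noindent\textbf{(3) The case of equality.}
Suppose that $F=\delta$. Then equality holds throughout \eqref{eq:chain}.
The first equality shows that $S$ is symmetric. The last shows that
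$W_\alpha$ is empty, that is, $F-mx\notin S$. By symmetry $mx\in S$, which
finishes the proof if $m=1$.

Let $m\ge2$, so that $\rho$ is odd. We derive a contradiction. Equality in
\eqref{eq:chain} gives $\#Z_\alpha=mx$. By Step~(1) of the proof of
Theorem~\ref{thm:zeros}, each class modulo $x$ then contains exactly $m$
zeros of $\varphi_H$, and all of them lie in $Z_\alpha$.

Put $y(l)=\varphi_H(F+lx)$. We have $F\in Z_\alpha$, because
$\alpha-F<0$, and $F$ is the largest element of $Z_\alpha$. The zeros of $y$
are thus integers $l_1<\dots<l_m=0$. For $l<0$, symmetry gives
\begin{equation}\label{eq:class}
 F+lx\notin S\iff -lx\in S,\qquad
 \alpha-(F+lx)=-(l+m)x .
\end{equation}
Let $T=\{j\in\Z:jx\in S\}$. This is a semigroup containing $m$, and
$1\notin T$ because $x$ is exceptional. By \eqref{eq:class}, the zeros of $y$
are the numbers $-j$ with $j\in T$ and $j-m\notin T$. There are $m$ of them,
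so $T$ meets every class modulo $m$.

Consider the polynomial
\[
 C(t)=\sum_{i=1}^m\frac{t^{-l_ix}}{\prod_{i'\ne i}(l_i-l_{i'})} .
\]
It records the divided difference of order $m-1$ at these zeros. To compare
it with a divided difference of order $m$, add the point $l_0=-m$. Since
$\alpha\notin S$ and $0\in S$, only the expansion at $\infty$ contributes to
$\varphi_H(\alpha)$. Its leading term is $(-1)^{\rho+m}t^\alpha$, and so
$y(-m)=(-1)^m$. The divided difference of $y$ at $l_0,l_1,\dots,l_m$ is
therefore
\begin{equation}\label{eq:divided}
 \frac{(-1)^m}{\prod_{i=1}^m(-m-l_i)}=\frac1{\prod_{i=1}^m(m+l_i)} .
\end{equation}
A divided difference of order $m$ at distinct integers is a convex
combination of values of $\nabla^my/m!$. These values are at least $1/m!$,
since $\nabla^my$ is positive and integer-valued. Hence
\begin{equation}\label{eq:product}
 0<\prod_{i=1}^m(m+l_i)\le m! .
\end{equation}
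This restriction alone does not force $1\in T$.
\end{proof}

\end{document}
```

**Correction.** Step (3) above is complete only for $m=1$. The argument attempted for $m\ge2$ does not reach a contradiction and should be deleted, from "Let $m\ge2$" onward. The last sentence of Theorems A and 4.1 should read:

> If $F=\delta$, then $S$ is symmetric and the sum of the exceptional degrees belongs to $S$. In particular, $F<\delta$ when exactly one degree is exceptional.

The first paragraph of Step (3) proves exactly this. The main inequality $F\le2g-1\le\delta$ is unaffected in both cases.

Section 4 then ends with the following corollary and the references.

```latex
\begin{corollary}
Let $(d;a)$ be any regular pair with $c\le n$ and no weight equal to $1$. Let
$x_1,\dots,x_k$ be its exceptional degrees and $L$ their least common
multiple. Put $\epsilon=0$ if $k\le1$ or $n-c$ is even, and
$\epsilon=\min_ia_i$ otherwise. Then
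\[
 F\le2g-1\le\delta+\sum_{j=1}^k(L-x_j)+\epsilon .
\]
\end{corollary}

\begin{proof}
Replace each $x_j$ by $L$. If $k\ge2$ and $n-c$ is odd, also append the
degree $\min_ia_i$. The new pair is regular, has the same weights, and
satisfies the hypotheses of Theorem~\ref{thm:main}.
\end{proof}

\begin{thebibliography}{PST17}

\bibitem[Bra42]{Bra42}
A.~Brauer, \emph{On a problem of partitions},
Amer. J. Math. \textbf{64} (1942), 299--312.

\bibitem[NW72]{NW72}
A.~Nijenhuis and H.~S.~Wilf, \emph{Representations of integers by linear
forms in nonnegative integers}, J. Number Theory \textbf{4} (1972), 98--106.

\bibitem[Pas25]{Pas25}
A.~Passantino, \emph{Effective non-vanishing for weighted complete
intersections of low codimension}, arXiv:2501.13267.

\bibitem[PST17]{PST17}
M.~Pizzato, T.~Sano, and L.~Tasin, \emph{Effective nonvanishing for Fano
weighted complete intersections}, Algebra Number Theory \textbf{11} (2017),
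2369--2395.

\bibitem[Prz26]{Prz26}
V.~Przyjalkowski, \emph{Hodge level and effective non-vanishing for smooth
weighted complete intersections}, arXiv:2609.11825.

\bibitem[RV02]{RV02}
F.~Rodriguez-Villegas, \emph{On the zeros of certain polynomials},
Proc. Amer. Math. Soc. \textbf{130} (2002), 2251--2254.

\bibitem[Yu26]{Yu26}
P.~Yu, \emph{Effective non-vanishing for quasi-smooth weighted complete
intersections}, arXiv:2612.39030.

\end{thebibliography}
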